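\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fm}{f_{\max}}

\title[A short proof for the maximum degree]{A short proof of the limit laws for the maximum degree of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

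\begin{document}

\begin{abstract}
In a random geometric graph, $n$ independent points of $\Rd$ are joined whenever they are within distance $r$.
Otsuka proved that the least $r$ at which some degree reaches $k_n$ has Gumbel fluctuations when $\log n \lesssim k_n \ll (\log n)^d$, and that the vertices of extreme degree, marked by their degrees, converge to a Poisson process.
We give a short, self-contained proof.
One argument covers the connectivity and super-connectivity regimes, for uniform and non-uniform densities, and it does not use the Chen--Stein method.
It also gives one explicit normalization of the threshold radius that is valid whenever $1 \ll k_n \ll (\log n)^d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Fix $d \geq 2$ and a norm $\|\cdot\|$ on $\Rd$.
Let $X_1, X_2, \dots$ be independent samples from a law $F$ whose density $f$ has a finite maximum $\fm$, and put $\CX_n := \{X_1, \dots, X_n\}$.
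For a finite set $\CX \subset \Rd$, the graph $G(\CX; r)$ joins the pairs of points of $\CX$ at distance at most $r$.
Given radii $(r_n)$, we write $\deg_n$ for the degree and $\Delta_n$ for the maximum degree in $G(\CX_n; r_n)$.
The threshold radius for degree $k$ is
\[
S_k(\CX_n) := \min\{r : G(\CX_n; r) \text{ has a vertex of degree at least } k\}.
\]

Laws of large numbers for $\Delta_n$ and $S_{k_n}(\CX_n)$ are in Penrose~\cite[Chapter~6]{Penrose}.
M\"uller~\cite{Muller} proved two-point concentration of $\Delta_n$ for $nr_n^d = o(\log n)$.
He also stated a Gumbel limit for $\Delta_n$ when $f$ is uniform and $\log n \ll nr_n^d \ll (\log n)^d$; the analogue for independent Poisson variables was studied by Anderson, Coles and H\"usler~\cite{ACH}.
Otsuka determined the fluctuations of $S_{k_n}(\CX_n)$ and the limiting configuration of the extreme vertices, first for $k_n = o(\log n)$~\cite{Otsuka1} and then for $\log n \lesssim k_n \ll (\log n)^d$~\cite{Otsuka2}.

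The proofs in \cite{Otsuka2} treat two regimes and two kinds of density in turn.
They apply a Chen--Stein bound \cite[Theorem~6.7]{Penrose} to the degrees in a finite window, and then remove the window by truncation.
For the point processes, a multivariate Chen--Stein bound is derived by discretizing space.

In this paper we reprove the six main theorems of \cite{Otsuka2}, correcting some of the printed normalizations (Remark~\ref{rem:compare}).
We keep the outline of \cite{Penrose, Otsuka1, Otsuka2}: Poissonize, compute a mean by Laplace's method, and show that extreme vertices are not close together.
The simplifications are the following.
\begin{enumerate}
\item We compare the degrees of two nearby vertices \emph{with each other}, and not with a window.
After raising the density locally to a constant, symmetry and one exponential moment bound the probability that both are large (Lemma~\ref{lem:pairs}).
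No truncation is needed, and the regime, the density and the boundary produce no separate cases.
\item The Mecke formula gives an approximate linear differential equation for the Laplace functional of the extreme vertices (Proposition~\ref{prop:laplace}).
This replaces both Chen--Stein bounds and the discretization.
\item With high probability, the binomial sample and a slightly larger Poisson sample have the same extreme vertices with the same degrees (Lemma~\ref{lem:depo}).
Thus all statistics are de-Poissonized at once.
\item All normalizations come from first-order perturbations of one explicit function (Lemma~\ref{lem:shift}).
\end{enumerate}

Several ingredients are borrowed.
Differentiating a Laplace transform is Janson's device~\cite{Janson}.
The two error terms it leaves are the familiar ones of the Chen--Stein method; Bobrowski, Schulte and Yogeshwaran~\cite{BSY} prove general bounds of that type in a stronger metric.
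In Lemma~\ref{lem:pairs}, the exponent is the usual Chernoff exponent for a difference of Poisson variables, and the volume bound is an explicit form of \cite[Proposition~5.16]{Penrose}.
The underlying picture, that moving a crowded ball loses more points than it gains, is explained in \cite[Section~2.3]{Otsuka1}.
We invoke none of these results.
From point process theory we quote only the Mecke formula and the characterization of convergence by Laplace functionals.

\subsection{Notation}
Let $B(x; r)$ be the closed ball and $\theta$ the volume of $B(0;1)$.
If $N_t$ is a Poisson variable of mean $t$ independent of $(X_i)$, then $\CP_t := \CX_{N_t}$ is a Poisson process of intensity $tf$.
We identify finite sets with counting measures, and convergence of point processes means convergence in distribution for the vague topology.
Put
\[
T(k,\mu) := \Prob[\mathrm{Po}(\mu) \geq k], \qquad I(k,\mu) := k \log(k/\mu) - k + \mu .
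\]
We write $W_0$ for the principal branch of the Lambert function, and $Z(b)$ for a Gumbel variable with distribution function $\exp(-e^{-x/b})$.
Positive constants $c, C$ do not depend on $n$ and may differ between occurrences.
In proofs, $n$ is large and the subscript $n$ is often dropped.

\section{Main Results}
Throughout the paper, $f$ belongs to the class of densities considered in \cite{Otsuka2}.

\begin{condition}\label{cond}
Either $f = \mathbf{1}_{[-1/2,1/2]^d}$ (the uniform case), or the following hold for some integer $m \geq 1$, some $\rho_0 > \rho_1 > 0$ and some $\varepsilon_0 > 0$.
\begin{itemize}
\item The maximum $\fm$ is attained only at the origin, and $f \leq (1-\varepsilon_0)\fm$ outside $B(0;\rho_1)$.
\item The function $f$ is $C^{2m}$ on $B(0;\rho_0)$, its derivatives of orders $1, \dots, 2m-1$ vanish at the origin, and $Q(z) := -\partial^{2m}f(0)[z, \dots, z]/(2m)!$ is positive for $z \neq 0$.
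\end{itemize}
\end{condition}

In the uniform case put $\alpha := 0$, $\kappa := 1$ and $\Pi := F$.
In the non-uniform case put
\[
\alpha := \frac{d}{2m}, \qquad \gamma := \int_{\Rd} e^{-Q(z)}\,dz, \qquad \kappa := \gamma \fm^{1+\alpha}, \qquad \Pi(dz) := \gamma^{-1} e^{-Q(z)}\,dz .
\]
Space will be scaled using the function $s(t) := (t/\fm)^{\alpha/d}$, which equals $1$ in the uniform case.

\begin{theorem}\label{thm:main}
Let $(k_n)$ be integers with $k_n \to \infty$ and $k_n = o((\log n)^d)$, and define
\[
a_n := -W_0\bigg(-\frac{1}{en^{1/k_n}}\bigg), \qquad b_n := \frac{a_n}{1-a_n}, \qquad c_n := \log \frac{\sqrt{2\pi}\,(1-a_n)^{1+\alpha} k_n^{1/2+\alpha}}{\kappa}.
\]
Then
\[
\frac{a_n k_n + b_n c_n - n\theta \fm S_{k_n}(\CX_n)^d}{b_n} \xrightarrow{d} Z(1).
\]
\end{theorem}

We now spell this out in the two regimes of \cite{Otsuka2}, and state the point process limits there.

\subsection{Connectivity regime}

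\begin{theorem}\label{thm:conn}
Let $(k_n)$ be integers with $k_n/\log n \to b \in (0,\infty)$.
Put $a_\infty := -W_0(-e^{-1-1/b})$ and $b_\infty := a_\infty/(1-a_\infty)$.
\begin{enumerate}
\item[(i)] We have
\[
-n\theta \fm S_{k_n}(\CX_n)^d + a_n k_n + \Big(\frac12 + \alpha\Big) b_n \log k_n + b_\infty \log \frac{\sqrt{2\pi}\,(1-a_\infty)^{1+\alpha}}{\kappa} \xrightarrow{d} Z(b_\infty).
\]
\item[(ii)] Suppose that the expected number of vertices of degree at least $k_n$ in $G(\CP_n; r_n)$ tends to $\beta \in (0,\infty)$, and put $s_n := s((1-a_\infty)k_n)$.
Then $\sum_{X \in \CX_n} \delta_{(s_n X,\ \deg_n(X) - k_n)}$ converges to the Poisson process on $\Rd \times \Z$ with intensity $\beta\, \Pi \otimes \Gamma$, where $\Gamma(\{j\}) = (1-a_\infty) a_\infty^j$.
\end{enumerate}
\end{theorem}

\subsection{Super-connectivity regime}
Here we abbreviate
\[
\omega_n(t) := \sqrt{\frac{t}{8\log n}}\, \big\{(1+\alpha)\log\log n + \alpha \log t\big\}.
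\]

\begin{theorem}\label{thm:super}
\leavevmode
\begin{enumerate}
\item[(i)] Let $(k_n)$ be integers with $\log n \ll k_n \ll (\log n)^d$, and put $A_n := a_n k_n + b_n c_n$.
Then
\[
\frac{A_n - n\theta \fm S_{k_n}(\CX_n)^d}{\sqrt{k_n/(2\log n)}} \xrightarrow{d} Z(1),
\]
and $A_n = k_n - \sqrt{2k_n \log n} + (1+o(1))\big(\frac23 \log n + \omega_n(k_n)\big)$.
\item[(ii)] Let $\mu_n := n\theta \fm r_n^d$ satisfy $\log n \ll \mu_n \ll (\log n)^d$.
Put $\sigma_n := \sqrt{\mu_n/(2\log n)}$ and $s_n := s(\sqrt{2\mu_n \log n})$.
There are integers
\begin{equation}\label{eq:center}
k_n = \mu_n + \sqrt{2\mu_n \log n} + \big(\tfrac13 + o(1)\big)\log n - (1+o(1))\,\omega_n(\mu_n)
\end{equation}
such that $\sum_{X \in \CX_n} \delta_{(s_n X,\ (\deg_n(X) - k_n)/\sigma_n)}$ converges to the Poisson process on $\Rd \times \R$ with intensity $\Pi(dz)\, e^{-y}\,dy$.
\end{enumerate}
\end{theorem}

\subsection{A corollary for the maximum degree}

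\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:conn}(ii), $\Prob[\Delta_n - k_n \leq K] \to \exp(-\beta a_\infty^{K+1})$ for every $K \in \Z$.
In the setting of Theorem~\ref{thm:super}(ii), $(\Delta_n - k_n)/\sigma_n \xrightarrow{d} Z(1)$.
\end{corollary}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:conn} consists of Theorems 2.1, 2.3 and 2.4 of \cite{Otsuka2}.
The constants $b_n$ agree because $zW_0'(z) = W_0(z)/(1+W_0(z))$.
Theorem~\ref{thm:super} consists of Theorems 2.5, 2.7 and 2.8 there, and Corollary~\ref{cor} of Corollaries 2.12 and 2.13.
For $k_n = o(\log n)$, Theorem~\ref{thm:main} is a version of the Gumbel limits of \cite{Otsuka1}.

Our statements correct those printed in \cite{Otsuka2} at four points.
\begin{enumerate}
\item For non-uniform $f$, the spatial factor is printed as $k_n^{1/(2m)}$.
The factor that produces the limit $\Pi$ is $s_n$, in agreement with the integrals evaluated in Sections 3.1 and 4.1 of \cite{Otsuka2}.
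\item The coefficient of $\log t$ in $\omega_n(t)$ is printed as $d/(4m)$.
It should be $d/(2m)$, which is also what the equation for $\varepsilon_n$ in Section 4.1 of \cite{Otsuka2} yields.
\item The last two terms of \eqref{eq:center} can cancel, so each needs its own error factor.
\item The factor $\beta$ in Corollary~\ref{cor} is missing from \cite[Corollary~2.12]{Otsuka2}.
\end{enumerate}
\end{remark}

\section{Proofs common to all regimes}

\subsection{Expectation}
Think of $k$ as the target degree and of $\mu$ as the mean degree where $f$ is largest.
Call a sequence of real pairs $(k,\mu)$ with $0 < \mu < k$ \emph{admissible} if
\[
k \to \infty, \qquad k = O((\log n)^d), \qquad k = o(h^d), \quad \text{where } h := (k-\mu)^2/k .
\]
In that case $h \to \infty$, so the \emph{gap} $k - \mu$ satisfies $\sqrt{k} \ll k - \mu \leq k$.
The mean number of vertices of degree at least $k$ will be asymptotic to
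\[
\lambda(k,\mu) := \frac{\kappa n \sqrt{k}}{\sqrt{2\pi}\,(k-\mu)^{1+\alpha}}\, e^{-I(k,\mu)} .
\]
For admissible pairs with integer $k$, the tail estimate \eqref{eq:A3} says that
\begin{equation}\label{eq:lambdaT}
\lambda(k,\mu) \sim \kappa n (k-\mu)^{-\alpha}\, T(k,\mu).
\end{equation}

\begin{lemma}\label{lem:shift}
\leavevmode
\begin{enumerate}
\item[(a)] If $k \to \infty$, $k = o((\log n)^d)$, $0 < \mu < k$ and $I(k,\mu) = \log n$, then $(k,\mu)$ is admissible and $\log \lambda(k,\mu) = o(\sqrt{h})$.
\item[(b)] Let $(k,\mu)$ be admissible, $u = o(k^{-1/2})$ and $j = o(k^{1/2})$.
Then $(k,(1+u)\mu)$ and $(k+j,\mu)$ are admissible, their gaps are asymptotic to $k-\mu$, and
\[
\lambda(k,(1+u)\mu) \sim e^{(k-\mu)u} \lambda(k,\mu), \qquad \lambda(k+j,\mu) \sim (\mu/k)^j \lambda(k,\mu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\mu \leq k/2$, then $h \geq k/4$.
Otherwise $\log t \leq t-1$ gives $\log n = I(k,\mu) \leq (k-\mu)^2/\mu \leq 2h$.
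Since $d \geq 2$, it follows that $k = o(h^d)$.
Moreover $\log \lambda(k,\mu) = O(\log k) = O(\log h)$.

(b) The gap changes by $o(\sqrt{k}) = o(k-\mu)$, and Taylor's formula gives
\begin{align*}
I(k,(1+u)\mu) &= I(k,\mu) - (k-\mu)u + O(ku^2),\\
I(k+j,\mu) &= I(k,\mu) + j\log(k/\mu) + O(j^2/k). \qedhere
\end{align*}
\end{proof}

The next lemma will be applied both to local averages and to local suprema of $f$.

\begin{lemma}\label{lem:mean}
Let $(k,\mu)$ be admissible with integer $k$, let $r = o(1/k)$, and let $s_n = s(t_n)$ with $t_n \sim k-\mu$.
Let $\varphi_n$ be measurable, with $\varphi_n(x)$ between the infimum and the supremum of $f/\fm$ on $B(x;4r)$ for every $x$.
Then for every Borel set $A \subset \Rd$,
\[
\frac{n}{\lambda(k,\mu)} \int_{s_n^{-1}A} T(k,\mu\varphi_n(x))\, F(dx) \to \Pi(A).
\]
\end{lemma}

\begin{proof}
Put $R_n := T(k,\mu\varphi_n)/T(k,\mu) \leq 1$.
By \eqref{eq:lambdaT}, the claim is that
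\begin{equation}\label{eq:claim}
(k-\mu)^\alpha \int_{s_n^{-1}A} R_n\,dF \to \kappa\,\Pi(A).
\end{equation}
In the uniform case this holds because, at each interior point of the cube, $R_n$ is eventually $1$.

In the non-uniform case put $v_n := (k-\mu)(1-\varphi_n)$.
Since $f$ is Lipschitz near the origin and $kr \to 0$, Taylor's formula gives $v_n(z/s_n) \to Q(z)$ for each $z$.
Hence $R_n(z/s_n) \to e^{-Q(z)}$, by \eqref{eq:lambdaT} and Lemma~\ref{lem:shift}(b) with $u = -v_n(z/s_n)/(k-\mu)$.

Next, $1 - f(x)/\fm \geq c\min(\|x\|^{2m},1)$ for all $x$.
This follows from Taylor's formula near the origin, from compactness on the rest of $B(0;\rho_1)$, and from Condition~\ref{cond} outside it.
The lower bound is a Lipschitz function of $x$ and $kr \to 0$, so \eqref{eq:A2} gives
\[
R_n(x) \leq e^{-v_n(x)} \leq C\exp\big(-c(k-\mu)\min(\|x\|^{2m},1)\big).
\]
Thus the region $\|x\| > 1$ contributes $o(1)$ to \eqref{eq:claim}.
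On the rest, substitute $x = z/s_n$ and note that $(k-\mu)^\alpha s_n^{-d} \to \fm^\alpha$.
Dominated convergence, with majorant $Ce^{-c\|z\|^{2m}}$, gives the limit $\fm^{1+\alpha}\int_A e^{-Q(z)}\,dz = \kappa\,\Pi(A)$.
\end{proof}

\subsection{Poisson approximation}
In this subsection $k$ is an integer, and we assume that
\begin{equation}\label{eq:standing}
\mu = n\theta \fm r^d, \qquad (k,\mu) \text{ is admissible}, \qquad \lambda(k,\mu) \to \beta \in (0,\infty).
\end{equation}
In particular $r = O((k/n)^{1/d}) = o(1/k)$.
Write $B_x := B(x;r)$, and call a vertex \emph{heavy} if its degree is at least $k$.
Let $\Xi(\CX)$ be the sum of $\delta_{(x,\deg x)}$ over the heavy vertices $x$ of $G(\CX;r)$.

Put $n' := n + n^{2/3}$, $\mu' := \mu n'/n$ and $\CP := \CP_{n'}$.
By Lemma~\ref{lem:shift}(b), $(k,\mu')$ is admissible, $k - \mu' \sim k - \mu$ and $\lambda(k,\mu') \to \beta$.
By the Mecke formula (Lemma~\ref{lem:mecke}), the intensity measure $M$ of $\Xi(\CP)$ is
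\[
M(dx \times \{j\}) = n'\, \Prob[\CP(B_x) = j]\, F(dx) \qquad (j \geq k).
\]
So Lemma~\ref{lem:mean}, applied to $(k,\mu')$ and $\varphi_n(x) = F(B_x)/(\theta \fm r^d)$, gives
\begin{equation}\label{eq:intensity}
M(s_n^{-1}A \times \Z) \to \beta\, \Pi(A)
\end{equation}
for $s_n$ and $A$ as in that lemma.
Applied to $(k,\mu)$, it gives the same limit with $\CP_n$ in place of $\CP$.

\begin{lemma}\label{lem:pairs}
Let $D$ be the number of ordered pairs of distinct heavy vertices of $G(\CP;r)$ at distance at most $2r$.
Then $\E[D] = O(kh^{-d}) = o(1)$.
\end{lemma}

\begin{proof}
Put $\nu(x) := \mu' \sup\{f(y)/\fm : \|y-x\| < 4r\}$.
This function is lower semicontinuous, hence measurable.
Fix $x, y$ with $0 < \|x-y\| \leq 2r$, and write $\nu = \nu(x) \leq \mu'$.
On $B(x;3r) \supset B_x \cup B_y$ the intensity of $\CP$ is at most $\nu/(\theta r^d)$.
We enlarge $\CP$ there to a Poisson process $\CH$ with this constant intensity.
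If $x$ and $y$ are both heavy in $G(\CP \cup \{x,y\};r)$, then $\CH(B_x)$ and $\CH(B_y)$ are both at least $k-1$.
These two counts are exchangeable, so the probability of this is at most
\begin{equation}\label{eq:sym}
2\,\Prob[\CH(B_y) \geq \CH(B_x) \geq k-1].
\end{equation}

Let $p$ be the fraction of the volume of $B_x$ that lies outside $B_y$.
A chord of $B_x$ parallel to $y-x$ has length $l \leq 2r$ in the given norm.
Its part outside $B_y$ has length $\min(l,\|x-y\|) \geq l\|x-y\|/(2r)$.
Hence $p \geq \|x-y\|/(2r)$.

Given $\CH(B_x) = j \geq k-1$, the counts $U := \CH(B_x \setminus B_y)$ and $V := \CH(B_y \setminus B_x)$ are independent, with laws $\mathrm{Bi}(j,p)$ and $\mathrm{Po}(\nu p)$.
Take $t := \sqrt{(k-1)/\mu'} \geq 1$.
The conditional probability that $V \geq U$ is at most the conditional mean of $t^{V-U}$, which is
\[
e^{\nu p(t-1)} \big(1 - p(1-t^{-1})\big)^j \leq e^{\mu' p(t-1) - (k-1)p(1-t^{-1})} = e^{-p(\sqrt{k-1} - \sqrt{\mu'})^2} \leq e^{-ph/5}.
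\]
The last step uses $(\sqrt{k-1} - \sqrt{\mu'})^2 \geq (k-1-\mu')^2/(4k) \sim h/4$.
So \eqref{eq:sym} is at most $2T(k-1,\nu)\, e^{-h\|x-y\|/(10r)}$.

Now use the Mecke formula, the bound $n'f(y) \leq \nu(x)/(\theta r^d)$, the substitution $y = x + rz$, and then \eqref{eq:A1}:
\begin{align*}
\E[D] &\leq \frac{2}{\theta} \int_{\Rd} e^{-h\|z\|/10}\,dz \cdot n' \int_{\Rd} \nu(x)\, T(k-1,\nu(x))\, F(dx)\\
&\leq Ckh^{-d} \cdot n' \int_{\Rd} T(k,\nu(x))\, F(dx).
\end{align*}
The last factor tends to $\beta$ by Lemma~\ref{lem:mean}.
\end{proof}

\begin{lemma}\label{lem:depo}
We have $\Prob[\Xi(\CX_n) \neq \Xi(\CP)] \to 0$.
\end{lemma}

\begin{proof}
Let $J$ be the set of heavy vertices of $G(\CP;r)$ together with their neighbors.
By \eqref{eq:A1} and \eqref{eq:intensity},
\[
\E|J| \leq \int (1+j)\, M(dx,dj) \leq (1+2k)\, M(\Rd \times \Z) = O(k).
\]
Deleting vertices outside $J$ does not change $\Xi$.
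By Chebyshev's inequality, $N := N_{n'}$ lies in $[n, n+2n^{2/3}]$ with probability tending to $1$, and then $\CX_n$ is obtained from $\CP$ by deleting $X_{n+1}, \dots, X_N$.
Given $N$, each of these points lies in $J$ with probability $\E[|J| \mid N]/N$, by exchangeability.
The probability in question is therefore at most $o(1) + 2n^{-1/3}\E|J| = o(1)$.
\end{proof}

\begin{proposition}\label{prop:laplace}
Assume \eqref{eq:standing}.
For uniformly bounded measurable functions $g = g_n \geq 0$ on $\Rd \times \Z$,
\[
\E\bigg[\exp\bigg(-\int g\,d\Xi(\CX_n)\bigg)\bigg] - \exp\bigg(-\int (1-e^{-g})\,dM\bigg) \to 0 .
\]
In particular, $\Prob[\Delta_n < k] \to e^{-\beta}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:depo} we may replace $\CX_n$ by $\CP$.
We may also set $g(x,j) = 0$ for $j < k$.
For $0 \leq t \leq 1$ put
\[
Y := \sum_{x \in \CP} g(x,\deg x), \qquad \Psi(t) := \E[e^{-tY}], \qquad \psi(t) := \int (1-e^{-tg})\,dM .
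\]
By \eqref{eq:intensity}, $\psi$, $\psi'$ and $\E[Y]$ are bounded uniformly in $n$ and $t$.

Let $Y_x$ be the part of the sum $Y$ coming from vertices outside $B(x;2r)$.
It depends only on the points outside $B_x$.
So it is independent of $\CP(B_x)$, and it does not change when $x$ is added to $\CP$.
For all but at most $D$ of the heavy vertices $x$, we have $Y = g(x,\deg x) + Y_x$.
The Mecke formula therefore gives
\begin{align*}
-\Psi'(t) = \E\bigg[\sum_{x \in \CP} g(x,\deg x)\, e^{-tY}\bigg]
&= \E\bigg[\sum_{x \in \CP} g(x,\deg x)\, e^{-tg(x,\deg x)} e^{-tY_x}\bigg] + O(\E[D])\\
&= \int g(x,j)\, e^{-tg(x,j)}\, \E[e^{-tY_x}]\, M(dx,dj) + O(\E[D]).
\end{align*}
For fixed $x \in \Rd$, we have $Y_x = Y$ unless $B(x;2r)$ contains a heavy vertex.
Hence, by \eqref{eq:lambdaT},
\[
\big|\E[e^{-tY_x}] - \Psi(t)\big| \leq M(B(x;2r) \times \Z) \leq 2^d \mu'\, T(k,\mu') = O(k^{1+\alpha}/n) = o(1).
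\]
With Lemma~\ref{lem:pairs}, this shows that $-\Psi' = \psi'\Psi + o(1)$ uniformly on $[0,1]$, that is, $(e^{\psi}\Psi)' = o(1)$.
Integrating gives $e^{\psi(1)}\Psi(1) \to 1$, which proves the first assertion.

For constant $g$, it says that the Laplace transform of the number of heavy vertices converges to that of $\mathrm{Po}(\beta)$.
The second assertion follows.
\end{proof}

\subsection{Threshold radius}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition, $a_n \in (0,1)$ and $a_n e^{1-a_n} = n^{-1/k}$.
Thus $I(k,a_n k) = \log n$ and $\lambda(k,a_n k) = e^{-c_n}$.
By Lemma~\ref{lem:shift}(a), $(k,a_n k)$ is admissible and $c_n = o(\sqrt{h})$, where $h = (1-a_n)^2 k$.
For $x \in \R$ put
\[
\mu(x) := a_n k + b_n(c_n - x) = (1+u)\,a_n k, \qquad u := \frac{c_n - x}{k - a_n k} = \frac{c_n - x}{\sqrt{kh}} .
\]
If $x$ stays bounded, then $u = o(k^{-1/2})$, and Lemma~\ref{lem:shift}(b) shows that
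\begin{equation}\label{eq:window}
(k,\mu(x)) \text{ is admissible}, \qquad \mu(x) \sim a_n k, \qquad \lambda(k,\mu(x)) \sim e^{-x}.
\end{equation}
Fix $x$ and define $r$ by $n\theta \fm r^d = \mu(x)$.
The random variable in the theorem is less than $x$ exactly when $S_k(\CX_n) > r$, that is, when $\Delta_n < k$.
By Proposition~\ref{prop:laplace}, the probability of this event tends to $\exp(-e^{-x})$.
\end{proof}

\subsection{Point process}

\begin{proposition}\label{prop:pp}
Assume \eqref{eq:standing}, and let $s_n = s(t_n)$ with $t_n \sim k - \mu$.
Let either $\K = \Z$ and $\sigma_n = 1$, or $\K = \R$ and $1 \ll \sigma_n \ll \sqrt{k}$.
Suppose that $(\mu/k)^{\sigma_n} \to q \in (0,1)$, and let $\Gamma$ be the measure on $\K$ with $\Gamma([y,\infty)) = q^y$ for $y \in \K$.
Then
\[
\Phi_n := \sum_{X \in \CX_n} \delta_{(s_n X,\ (\deg_n(X) - k)/\sigma_n)}
\]
converges to the Poisson process on $\Rd \times \K$ with intensity $\Lambda := \beta\, \Pi \otimes \Gamma$.
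Moreover, $\Prob[(\Delta_n - k)/\sigma_n < y] \to \exp(-\beta q^y)$ for every $y \in \K$.
\end{proposition}

\begin{proof}
A vertex has mark at least $y \in \K$ exactly when its degree is at least $k(y) := k + \lceil y\sigma_n \rceil$.
By Lemma~\ref{lem:shift}(b), the pair $(k(y),\mu)$ satisfies \eqref{eq:standing} with limit $\beta q^y$, and its gap is asymptotic to $t_n$.
So the last assertion follows from Proposition~\ref{prop:laplace}.

Let $g \geq 0$ be continuous with compact support in $\Rd \times \K$, and choose $y_0 \in \K$ such that $g$ vanishes at all marks below $y_0$.
Apply Proposition~\ref{prop:laplace} with $k(y_0)$ in place of $k$.
Writing $\Lambda_n$ for the image of the corresponding measure $M$ under $(x,j) \mapsto (s_n x, (j-k)/\sigma_n)$, we get
\[
\E\big[e^{-\int g\,d\Phi_n}\big] = \exp\bigg(-\int (1-e^{-g})\,d\Lambda_n\bigg) + o(1).
\]
By \eqref{eq:intensity} for $k(y)$, we have $\Lambda_n(A \times [y,\infty)) \to \beta q^y\, \Pi(A)$ for all Borel $A$ and all $y \geq y_0$ in $\K$.
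Thus the finite measures $\Lambda_n$ converge weakly to the restriction of $\Lambda$ to marks at least $y_0$.
The right-hand side above therefore tends to $\exp(-\int (1-e^{-g})\,d\Lambda)$, the Laplace functional of the stated Poisson process.
Convergence of the Laplace functionals at all such $g$ is equivalent to convergence of the point processes \cite[Theorem~4.11]{Kallenberg}.
\end{proof}

\section{Proofs for the two regimes}
It only remains to evaluate the constants.

\subsection{Connectivity regime}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Since $a_n \to a_\infty \in (0,1)$ and $b_n \to b_\infty$, part (i) is Theorem~\ref{thm:main} multiplied by $b_n$.

For (ii), define $x_n$ by $n\theta \fm r_n^d = \mu(x_n)$.
The mean number of heavy vertices of $G(\CP_n;r)$ is nondecreasing in $r$.
At the radius corresponding to $\mu(x)$, with $x$ fixed, it tends to $e^{-x}$, by \eqref{eq:window} and the version of \eqref{eq:intensity} for $\CP_n$.
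The hypothesis therefore forces $x_n \to -\log\beta$.
By \eqref{eq:window}, condition \eqref{eq:standing} holds and $\mu(x_n)/k \to a_\infty$.
Now apply Proposition~\ref{prop:pp} with $\K = \Z$ and $q = a_\infty$.
\end{proof}

\subsection{Super-connectivity regime}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Write $L := \log n$.

(i) Put $\varepsilon := 1 - a_n$.
The equation $I(k,a_n k) = L$ reads $-\varepsilon - \log(1-\varepsilon) = L/k$.
Hence $\varepsilon \to 0$ and $\varepsilon^2/2 + \varepsilon^3/3 + O(\varepsilon^4) = L/k$, so that $\varepsilon k = \sqrt{2kL} - (\frac23 + o(1))L$.
It follows that
\[
b_n \sim \sqrt{k/(2L)}, \qquad c_n = \tfrac12\{(1+\alpha)\log L + \alpha \log k\} + O(1), \qquad b_n c_n \sim \omega_n(k).
\]
This gives the expansion of $A_n$, and Theorem~\ref{thm:main} gives the convergence.

(ii) Let $\ell = (1+\varepsilon)\mu$, with $\varepsilon > 0$, solve $I(\ell,\mu) = L$.
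Then $\varepsilon \to 0$ and $\varepsilon^2/2 - \varepsilon^3/6 + O(\varepsilon^4) = L/\mu$, so that $\ell = \mu + \sqrt{2\mu L} + (\frac13 + o(1))L$.
It follows that
\[
\log(\ell/\mu) \sim 1/\sigma_n, \qquad \log\lambda(\ell,\mu) = -\tfrac12\{(1+\alpha)\log L + \alpha\log\mu\} + O(1).
\]
Therefore the integer
\[
k := \bigg\lfloor \ell + \frac{\log\lambda(\ell,\mu)}{\log(\ell/\mu)} \bigg\rfloor
\]
satisfies \eqref{eq:center}, and $k - \ell = O(\sigma_n \log L) = o(\sqrt{\ell})$.
By Lemma~\ref{lem:shift}, first $(\ell,\mu)$ and then $(k,\mu)$ is admissible, $k - \mu \sim \sqrt{2\mu L}$, and
\[
\lambda(k,\mu) \sim (\mu/\ell)^{k-\ell}\lambda(\ell,\mu) \to 1 .
\]
Here the rounding is harmless because $\mu/\ell \to 1$.
Finally $(\mu/k)^{\sigma_n} \to e^{-1}$, so Proposition~\ref{prop:pp} applies with $\K = \R$, $\beta = 1$ and $q = e^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
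This is the last assertion of Proposition~\ref{prop:pp} in the two applications just made, with $y = K+1$ in the first.
\end{proof}

\appendix

\section{Tail estimates and the Mecke formula}
The following facts about the Poisson distribution are classical.

\begin{lemma}
Let $k \geq 1$ be an integer, let $0 \leq \mu < k$, and let $N$ have law $\mathrm{Po}(\mu)$.
Then
\begin{gather}
\E[N \mathbf{1}\{N \geq k\}] = \mu\, T(k-1,\mu) \leq 2k\, T(k,\mu), \label{eq:A1}\\
T(k,(1-u)\mu) \leq e^{-(k-\mu)u}\, T(k,\mu) \qquad (0 \leq u \leq 1). \label{eq:A2}
\end{gather}
If $\mu > 0$ and $h = (k-\mu)^2/k \to \infty$, then
\begin{equation}\label{eq:A3}
T(k,\mu) \sim \frac{\sqrt{k}}{\sqrt{2\pi}\,(k-\mu)}\, e^{-I(k,\mu)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $p_j := \Prob[N = j]$ and $T_j := T(j,\mu)$.
From $jp_j = \mu p_{j-1}$ we get
\[
\E[N \mathbf{1}\{N \geq k\}] = \mu T_{k-1} = kp_k + \mu T_k,
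\]
which gives \eqref{eq:A1}.
Replacing $\mu$ by $(1-u)\mu$ multiplies $p_j$ by $(1-u)^j e^{\mu u} \leq e^{-(j-\mu)u}$, which gives \eqref{eq:A2}.

The expectation above also equals $kT_k + \sum_{j \geq 1} T_{k+j}$, and $T_{k+j} \leq (\mu/k)^j T_k$.
Hence
\[
0 \leq kp_k - (k-\mu)T_k \leq \frac{\mu}{k-\mu}\, T_k \leq h^{-1}(k-\mu)T_k .
\]
So $T_k \sim kp_k/(k-\mu)$.
Since $k \geq h \to \infty$, Stirling's formula gives \eqref{eq:A3}.
\end{proof}

\begin{lemma}[Mecke formula, {\cite[Theorem~4.4]{LastPenrose}}]\label{lem:mecke}
For $t > 0$, an integer $i \geq 1$ and a measurable function $H \geq 0$,
\[
\E\bigg[\sum H(x_1,\dots,x_i,\CP_t)\bigg] = t^i \int \E\big[H(x_1,\dots,x_i,\CP_t \cup \{x_1,\dots,x_i\})\big]\, F(dx_1) \cdots F(dx_i),
\]
where the sum runs over ordered $i$-tuples of distinct points of $\CP_t$.
\end{lemma}

\end{document}
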